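\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newcommand{\fA}{\mathfrak A}\newcommand{\fB}{\mathfrak B}\newcommand{\fF}{\mathfrak F}
\newcommand{\fR}{\mathfrak R}\newcommand{\fS}{\mathfrak S}\newcommand{\fT}{\mathfrak T}
\newcommand{\fX}{\mathfrak X}\newcommand{\fY}{\mathfrak Y}\newcommand{\fZ}{\mathfrak Z}
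\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\dv}{\mathbf{dim}}

\title[Relations and categorical property (S)]{Relations and a categorical form of property (S) for quiver Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a quiver Grassmannian of a rigid quiver representation. We give an explicit presentation of the integral Chow ring of $X$ and lift it to the derived category. The Schur bundles of degree at most $w$ generate an admissible subcategory, and the components of the resulting semiorthogonal decomposition have the Chow groups of $X$ as their Grothendieck groups. This refines the theorem of Cerulli Irelli, Esposito, Franzen and Reineke that $X$ has property (S). We also extend their theorem beyond the rigid case: the general representation of every multiple of a dimension vector $d$ has property (S) if and only if two general representations of dimension vector $d$ have no extensions.
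\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The quiver Grassmannian $\Gr_e(M)$ is the projective scheme of subrepresentations of dimension vector $e$ of a quiver representation $M$. These schemes entered cluster theory through the formula of Caldero and Chapoton \cite{CC}. The relevant representations there are the rigid ones, those with $\Ext^1(M,M)=0$. Nakajima \cite{Nak} and Qin \cite{Qin} showed that their Grassmannians have no odd cohomology.

Cerulli Irelli, Esposito, Franzen and Reineke \cite{CEFR} proved the stronger \emph{property (S)} of \cite{DLP}: the odd integral cohomology vanishes, the cycle map is bijective, and rational equivalence agrees with numerical equivalence. They also showed that the Chern classes of the universal bundles $\cU_i$ generate the Chow ring. Later Franzen \cite{F3} proved that these varieties are rational.

This paper improves the theorem of \cite{CEFR} in two ways. The first strengthens its conclusion, and the second weakens its hypothesis. We work over $\CC$ with an acyclic quiver $Q$; for rigid representations acyclicity is no restriction \cite[Sec.~1]{CEFR}. We write $\langle-,-\rangle$ for the Euler form and identify a vertex with its unit vector.

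Let $\Lambda_e$ be the ring of integral polynomials in variables $x_{i,r}$ ($i\in Q_0$, $1\le r\le e_i$) which are symmetric at each vertex. It has a basis of products of Schur polynomials $s_\lambda=\prod_i s_{\lambda_i}$, where $\lambda_i$ has at most $e_i$ parts. For $e=k+l$, the shuffle product \cite{KS} of $p\in\Lambda_k$ and $p'\in\Lambda_l$ is
\begin{equation}\label{eq:shuffle}
p*p'=\sum p(x')\,p'(x'')\,
\frac{\prod_{a:i\to j}\prod_{r,s}(x''_{j,s}-x'_{i,r})}{\prod_{i}\prod_{r,s}(x''_{i,s}-x'_{i,r})}\in\Lambda_e .
\end{equation}
The sum runs over all ways of dividing the variables at each vertex $i$ into $k_i$ variables $x'_{i,r}$ and $l_i$ variables $x''_{i,s}$.

Fix a dimension vector $d$. If $\langle k,d\rangle\le0$, put $t_k=1$. Otherwise let $t_k\in\Lambda_k$ be the coefficient of $z^{\langle k,d\rangle}$ in the series $\prod_{i,r}(1+zx_{i,r})^{\langle i,d\rangle}$. The subgroup
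$$
I_e=\sum_{0\ne k\le e}(t_k\Lambda_k)*\Lambda_{e-k}
$$
is a homogeneous ideal, because an element of $\Lambda_e$ can be moved inside the sum \eqref{eq:shuffle}.

We call $\Sigma^\lambda\cU=\bigotimes_i\Sigma^{\lambda_i}\cU_i$ a \emph{Schur bundle} of degree $|\lambda|=\sum_i|\lambda_i|$. For $X=\Gr_e(M)$, let $\cP^{\le w}(X)\subseteq D^b(X)$ be the thick subcategory generated by the Schur bundles of degree at most $w$. Let $\cA_w$ be the right orthogonal of $\cP^{\le w-1}(X)$ in $\cP^{\le w}(X)$.

\begin{thm}\label{t:main}
Let $M$ be rigid of dimension vector $d$, and let $X=\Gr_e(M)$ be non-empty, of dimension $N$.
\begin{enumerate}
\item Evaluation at the Chern roots of the $\cU_i$ is an isomorphism $\Lambda_e/I_e\cong A^*(X)$.
\item Every $\cP^{\le w}(X)$ is admissible, and $D^b(X)=\langle\cA_N,\dots,\cA_1,\cA_0\rangle$.
\item There is an isomorphism $K_0(\cA_w)\cong A^w(X)$. For $|\lambda|=w$ it sends the $\cA_w$-component of $\Sigma^\lambda\cU$ to $s_\lambda$.
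\item $\cA_w$ is an admissible subcategory of a category with a full strong exceptional collection indexed by the $\lambda$ with $|\lambda|=w$.
\end{enumerate}
\end{thm}

Thus each group $H^{2w}(X,\ZZ)$ is the Grothendieck group of a canonical piece of $D^b(X)$. For a quiver with one vertex, (2) and (3) recover Kapranov's collection \cite{Kap}, grouped by degree. A presentation of the Chow ring was known for injective $M$ \cite{Re}. In general, \cite{CEFR} and Poincar\'e duality describe the relations only as an annihilator, and (1) supplies generators for it.

The proof of (1) follows the method used by Franzen and by Franzen--Reineke for quiver moduli \cite{F1,F2,FR}. We apply it to two stratifications of the kind used, at the level of Hall algebras, by Nagao \cite{Nag}. The main new step is Theorem~\ref{t:reduction}. It adapts the local cohomology argument of Teleman \cite{Te}, Halpern-Leistner \cite{HL} and Ballard--Favero--Katzarkov \cite{BFK} to polynomial functors of bounded degree. See \cite{BPT} for other recent developments of that method.

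As in \cite{CEFR}, a representation has property (S) if all of its quiver Grassmannians do. A rigid representation is the general representation of its dimension vector, so one may ask which general representations have property (S). Some do not, by \cite[Ex.~3.6]{DWZ}. We answer the question up to scaling.

\begin{thm}\label{t:range}
Let $d$ be a dimension vector.
\begin{enumerate}
\item Suppose that $\Ext^1(M,M')=0$ for some representations $M,M'$ of dimension vector $d$. Then for every $n\ge1$ the general representation of dimension vector $nd$ has property (S).
\item Otherwise, for all large $n$, the general representation of dimension vector $nd$ has a smooth quiver Grassmannian with $h^{p,q}\ne0$ for some $p\neq q$. In particular it does not have property (S).
\end{enumerate}
\end{thm}

The theorem of \cite{CEFR} is the case $M=M'$ of (1). The new cases include all isotropic Schur roots of wild quivers.

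It is conjectured in \cite{CEFR} that the varieties of Theorem~\ref{t:main} have affine pavings. This holds in finite and affine type \cite{CEFR} and in rank two \cite{RW}. We neither prove nor disprove the conjecture. We also do not prove its categorical counterpart, the existence of a full exceptional collection in $D^b(X)$.

\section{Generalities}

\subsection{Representations and categories}
For representations $V$ and $W$, the standard map
\begin{equation}\label{eq:ringel}
\Phi_V^W:\bigoplus_i\Hom_\CC(V_i,W_i)\to\bigoplus_{a:i\to j}\Hom_\CC(V_i,W_j)
\end{equation}
has kernel $\Hom(V,W)$ and cokernel $\Ext^1(V,W)$. The vanishing of $\Ext^1(V,W)$ passes to subrepresentations of $V$ and to quotients of $W$. We write $|k|=\sum_ik_i$.

Our stacks are quotients of smooth quasi-projective varieties by linear algebraic groups. Perfect complexes on them are compact, and the projection and K\"unneth formulas hold. Their Chow rings are those of \cite{EG}. Functors are derived, and categories are idempotent complete and carry their natural dg enhancements. The notation $\langle\cC,\cC'\rangle$ implies $\Hom^*(\cC',\cC)=0$.

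A category is \emph{saturated} if it is smooth and proper. We use the following standard facts; see \cite{Or}.
\begin{itemize}
\item[(C1)] Categories with a full exceptional collection are saturated. So are tensor products and admissible subcategories of saturated categories. So is a proper category with a finite semiorthogonal decomposition into saturated components.
\item[(C2)] A finite semiorthogonal sequence of saturated subcategories of a proper category generates an admissible subcategory. Functors between saturated categories have both adjoints.
\item[(C3)] If $\cC$ is admissible in a category with a full exceptional collection, then the map $K_0(\cC)\otimes K_0(\cC')\to K_0(\cC\otimes\cC')$ is surjective. Indeed, it is a retract of the same map for the ambient category.
\end{itemize}

\subsection{Schur bundles and the shuffle product}
Let $\fR_e=[R_e/G_e]$ be the stack of representations of dimension vector $e$, with universal representation $\cU$. For a stack $\fY$ over $\fR_e$, let $\cP^w(\fY)$ and $\cP^{\le w}(\fY)$ be the thick subcategories generated by the Schur bundles of degree $w$ and of degree at most $w$. Both are zero for $w<0$.

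\begin{lem}\label{l:fec}
The Schur bundles of degree $w$ form a full strong exceptional collection in $\cP^w(\fR_e)$.
\end{lem}
\begin{proof}
Higher Ext groups vanish because $G_e$ is reductive and $R_e$ is affine. The morphisms are $((\Sigma^\lambda)^\vee\otimes\Sigma^\mu\otimes\CC[R_e])^{G_e}$. Since $Q$ is acyclic, some central cocharacter of $G_e$ acts on $R_e$ with positive weights. It has a single weight on each $\Sigma^\lambda$, so only one weight space of $\CC[R_e]$ contributes. This space is finite-dimensional. It is zero if the difference of the two weights has the wrong sign, and it is $\CC$ if they agree.
\end{proof}

Consequently both $A^w(\fR_e)$ and $K_0(\cP^w(\fR_e))$ are the degree $w$ part of $\Lambda_e$. The first identification uses Chern roots and the second uses characters.

For $e=k+l$, let $\fF_{k,l}$ be the stack of exact sequences $0\to\cK\to\cU\to\cV\to0$ with $\cK$ of dimension vector $k$. It is the quotient of a vector space by a parabolic subgroup of $G_e$, so $A^*(\fF_{k,l})=\Lambda_k\otimes\Lambda_l$. There are maps
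$$\fR_k\times\fR_l\xleftarrow{\ q\ }\fF_{k,l}\xrightarrow{\ \pi\ }\fR_e .$$
In the Grassmann bundle $\prod_i\Gr_{k_i}(\cU_i)$ over $\fR_e$, the stack $\fF_{k,l}$ is the zero locus of a regular section of $\cE=\bigoplus_{a:i\to j}\cK_i^\vee\otimes\cV_j$. In particular $\pi$ is projective. We keep the letters $\pi$ and $q$ for their base changes, and we put $\cL=\bigotimes_j(\det\cV_j)^{-\langle k,j\rangle}$.

\begin{lem}\label{l:hall}
\begin{enumerate}
\item On Chow groups, $\pi_*(p\otimes p')=p*p'$.
\item The complex $\pi_*(\Sigma^\mu\cK\otimes\Sigma^\nu\cV\otimes\cL)$ lies in $\cP^{|\mu|+|\nu|-\langle k,l\rangle}(\fR_e)$ and has class $s_\mu*s_\nu$.
\item We have $q_*\cO=\bigoplus_{j\ge0}C_j$. Here $C_0=\cO$, and $C_j$ is a bounded complex of sums of bundles $(\Sigma^\mu\cK)^\vee\boxtimes\Sigma^\nu\cV$ with $|\mu|=|\nu|=j$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) This is the computation of \cite{KS}. The numerator in \eqref{eq:shuffle} is the Euler class of $\cE$, and the denominator is that of the relative tangent bundle $\bigoplus_i\cK_i^\vee\otimes\cV_i$.

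(2) Use the Koszul resolution $\bigwedge^\bullet\cE^\vee$. After tensoring with $\bigotimes_{a:i\to j}(\det\cV_j)^{k_i}$, each of its terms is polynomial in $\cK$ and $\cV$, of total degree $\operatorname{rk}\cE$. It remains to push forward, one vertex at a time, bundles $\Sigma^{\alpha}\cK_i\otimes\Sigma^{\beta}\cV_i\otimes(\det\cV_i)^{-k_i}$ with $\alpha,\beta$ partitions. Such a bundle has weight
$$(\beta_1-k_i,\dots,\beta_{l_i}-k_i,\alpha_1,\dots,\alpha_{k_i}).$$
Adding $(e_i-1,\dots,1,0)$ gives the non-negative entries $\beta_s+l_i-s$ and $\alpha_r+k_i-r$. By Bott's theorem \cite[Ch.~4]{We}, the direct image is zero or a shifted Schur bundle of degree $|\alpha|+|\beta|-k_il_i$.

Weyl's character formula gives the class. Its factors $1-x'/x''$ and those of the Koszul complex are turned into $x''-x'$ by the character of $\cL$. This yields \eqref{eq:shuffle}.

(3) Over $\fR_k\times\fR_l$, the stack $\fF_{k,l}$ is $[E^1/E^0]$, where $E^0\to E^1$ is the map $\Phi_\cV^\cK$. Hence $q_*\cO=\bigoplus_j\Sym^j\big((E^1)^\vee\to(E^0)^\vee\big)$.
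\end{proof}

\subsection{The torsion pair of a rigid representation}
From now until the end of Section~\ref{s:derived}, $M$ is rigid of dimension vector $d$, and $\theta=\langle-,d\rangle$. Let $\cS$ be the class of subrepresentations of powers of $M$. Let $\cT$ be the class of those $T$ with $\Hom(T,M)=0$. For a representation $U$, let $tU$ be the intersection of the kernels of all maps $U\to M$. The following lemma is standard.

\begin{lem}\label{l:torsion}
\begin{enumerate}
\item If $0\ne U\in\cS$, then $\Ext^1(U,M)=0$ and $\theta(U)>0$. If $T\in\cT$, then $\theta(T)\le0$.
\item We have $tU\in\cT$ and $U/tU\in\cS$.
\item Let $U$ have dimension vector $e$, and put $m(k)=|k|-(|e|+1)\theta(k)$. If $K\subseteq U$ satisfies $K\in\cT$ and $U/K\in\cS$, then $K$ is the unique subrepresentation on which $m$ is maximal. In particular $K=tU$.
\item $U\in\cS$ if and only if $\theta>0$ on all non-zero subrepresentations of $U$.
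\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from rigidity. Clearly $U/tU\in\cS$. So the restriction $\Hom(U,M)\to\Hom(tU,M)$ is surjective. It is also zero, and this gives (2).

By (1), $m$ is positive on non-zero quotients of $K$ and negative on non-zero subrepresentations of $U/K$. For $L\subseteq U$ we have
$$m(L)=m(K)-m(K/K\cap L)+m((L+K)/K),$$
which gives (3). Part (4) follows from (1) and (2).
\end{proof}

In particular $\cS$ is closed under extensions, and $\cS$ and $\cT$ define open substacks $\fS_e,\fT_e\subseteq\fR_e$. On $\fS_e$ the map $\Phi_\cU^M$ is surjective. Its kernel $\cH_e=\Hom(\cU,M)$ is a vector bundle of rank $\theta(e)$, with
\begin{equation}\label{eq:H}
0\to\bigoplus_{a:i\to j}\cU_i\otimes M_j^\vee\to\bigoplus_i\cU_i\otimes M_i^\vee\to\cH_e^\vee\to0 .
\end{equation}
Hence $t_e$ is the top Chern class of $\cH_e^\vee$. Moreover, $\bigwedge^j\cH_e^\vee$ has a finite resolution by sums of Schur bundles of degree $j$. For $j=\theta(e)$ the alternating sum of their characters is again $t_e$.

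Let $\fX_e$ be the total space of $\cH_e$. It parametrizes pairs $(U,f:U\to M)$ with $U\in\cS$, and $\Gr_e(M)$ is the open substack where $f$ is injective.

\section{Stratifications induced by a rigid representation}

\subsection{Two stratifications}
We pass from $\fR_e$ to $\fS_e$, and from $\fX_e$ to $\Gr_e(M)$, by removing one stratum at a time.
\begin{itemize}
\item[(I)] Label $U\in\fR_e$ by $k=\dv tU$. Order the labels which occur by decreasing $m(k)$. With $l=e-k$, put $\fA=\fT_k$, $\fB=\fS_l$ and $n_k=-\langle k,l\rangle$.
\item[(II)] Label $(U,f)\in\fX_e$ by $k=\dv\ker f$. Order the labels which occur by decreasing $|k|$. With $l=e-k$, put $\fA=\fS_k$, $\fB=\Gr_l(M)$ and $n_k=\theta(k)-\langle k,l\rangle$.
\end{itemize}
Ties are broken arbitrarily. A non-zero label has $\theta(k)\le0$ in case (I) and $\theta(k)>0$ in case (II).

Fix a label $k\neq0$. Let $\fY$ be the locus of points whose label is $k$ or comes later, and let $q:\fZ\to\fA\times\fB$ be the base change of $\fF_{k,l}$. The \emph{weight} of a complex on $\fA$ or on $\fA\times\fB$ refers to the scalar automorphisms of $\cK$. Thus $\Sigma^\mu\cK$ has weight $|\mu|$.

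\begin{lem}\label{l:strata}
\begin{enumerate}
\item $\fY$ is open. The natural map $\iota:\fZ\to\fY$ is a closed embedding of smooth stacks, whose image is the locus with label $k$.
\item In case (I), $\fZ=\pi^{-1}(\fY)$. In case (II), $\fZ$ is the zero locus in $\fF_{k,l}\times_{\fR_e}\fY$ of the section $f|_\cK$ of $\cH_k$, and this section is regular.
\item $A^*(\fZ)$ is a quotient of $\Lambda_k\otimes\Lambda_l$.
\item The normal bundle $\cN$ of $\iota$ has rank $n_k$. It lies in the thick subcategory generated by the $\cK_i^\vee\otimes\cV_j$ and, in case (II), the $\cK_i^\vee$. Moreover $\det\cN=\cL'\otimes\cL$, where $\cL'$ comes from $\fA$ and has weight $-n_k$.
\end{enumerate}
\end{lem}
\begin{proof}
By induction along the order of the labels, $\fY$ is open.

In case (I), let $U\in\fY$ have a subrepresentation $K$ of dimension vector $k$. Then $m(K)\ge m(tU)$, so $K=tU$. Together with Lemma~\ref{l:torsion}(3) this gives $\fZ=\pi^{-1}(\fY)$, which is open in $\fF_{k,l}$. The non-empty fibres of $\iota$ are single points, and they are reduced because $\Hom(tU,U/tU)=0$.

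In case (II), let $(U,f)\in\fY$ and let $K\subseteq\ker f$ have dimension vector $k$. Comparing total dimensions gives $K=\ker f$. Since $\cS$ is closed under extensions, the zero locus of $f|_\cK$ is $\fZ$. The non-empty fibres $\Gr_k(\ker f)$ of $\iota$ are reduced points. On the open part of $\fF_{k,l}$ where $\cK,\cV\in\cS$, there is an exact sequence of bundles $0\to\cH_l\to\cH_e\to\cH_k\to0$. So the section is regular, and $\fZ$ is open in the total space of $\cH_l$ over that part.

In both cases $\iota$ is projective, so (1)--(3) follow. The normal bundle of $\fZ$ in the Grassmann bundle over $\fY$ is $\cE$ in case (I), and an extension of $\cE$ by $\cH_k$ in case (II). Its quotient by $\bigoplus_i\cK_i^\vee\otimes\cV_i$ is $\cN$. With \eqref{eq:H}, this proves (4).
\end{proof}

Next we lift the generators of $I_e$ to complexes. Let $0\neq k\le e$ be any vector, not necessarily a label, and let $l=e-k$. If $\theta(k)\le 0$, we are in case (I) and put
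$$R_k(\mu,\nu)=\pi_*(\Sigma^\mu\cK\otimes\Sigma^\nu\cV\otimes\cL)\quad\text{on }\fR_e .$$
If $\theta(k)>0$, we are in case (II). Let $\mathrm{Kos}$ be the Koszul complex of $f|_\cK$ on $\fF_{k,l}\times_{\fR_e}\fX_e$, and put
$$R_k(\mu,\nu)=\pi_*(\mathrm{Kos}\otimes\Sigma^\mu\cK\otimes\Sigma^\nu\cV\otimes\cL)\quad\text{on }\fX_e .$$
Call $|\mu|+|\nu|+n_k$ the \emph{degree} of $R_k(\mu,\nu)$. To treat both cases at once, let $\cP^{[w]}$ mean $\cP^w$ in case (I) and $\cP^{\le w}$ in case (II).

\begin{lem}\label{l:relations}
Let $R=R_k(\mu,\nu)$ have degree $w$.
\begin{enumerate}
\item $R$ is an iterated extension of shifted Schur bundles belonging to $\cP^{[w]}$. The signed sum of the characters of those of degree $w$ is $\pm(t_ks_\mu)*s_\nu$.
\item $R$ restricts to zero on $\fS_e$ in case (I), and on $\Gr_e(M)$ in case (II).
\item If $k$ is a label, then $R|_\fY=\Psi(\Sigma^\mu\cK\boxtimes\Sigma^\nu\cV)$, where $\Psi(G)=\iota_*(q^*G\otimes\cL)$.
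\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from Lemmas~\ref{l:fec} and \ref{l:hall}(2). In case (II), first replace each term $\bigwedge^j\cH_k^\vee$ of $\mathrm{Kos}$ by its resolution from \eqref{eq:H}. For (2), in case (I) the stack $\fF_{k,l}$ is empty over $\fS_e$. In case (II) the section $f|_\cK$ has no zero over $\Gr_e(M)$. Part (3) follows from Lemma~\ref{l:strata}(2).
\end{proof}

\subsection{Removing a stratum}
We return to a fixed label $k\ne0$.

\begin{thm}\label{t:reduction}
Assume the following.
\begin{itemize}
\item $\cP^{[w]}(\fY)$ and all the $\cP^{[b]}(\fB)$ are saturated.
\item Each $\cP^a(\fA)$ is admissible in a category with a full exceptional collection.
\item The groups $K_0(\cP^a(\fA))$ and $K_0(\cP^{[b]}(\fB))$ are spanned by the generating Schur bundles.
\end{itemize}
Then $\cP^{[w]}(\fY\setminus\fZ)$ is saturated, and the restriction
$\cP^{[w]}(\fY)\to\cP^{[w]}(\fY\setminus\fZ)$
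has a fully faithful left adjoint. On $K_0$ it is surjective. Its kernel there is spanned by the $R_k(\mu,\nu)$ of degree $w$ in case (I), and of degree at most $w$ in case (II).
\end{thm}
\begin{proof}
Write $n=n_k$.

\emph{Step 1: the relations generate an admissible subcategory.}
Let $G,G'$ be perfect complexes on $\fA\times\fB$ of weights $a\ge a'$. By Lemma~\ref{l:hall}(3),
\begin{equation}\label{eq:q}
\Hom^*(q^*G,q^*G')=\bigoplus_{j\ge0}\Hom^*(G,G'\otimes C_j).
\end{equation}
Since $C_j$ has weight $-j$, this is zero if $a>a'$, and it is $\Hom^*(G,G')$ if $a=a'$.

For a perfect complex $E$ on $\fZ$, the complex $\iota^*\iota_*E$ has a finite filtration with pieces $E\otimes\bigwedge^j\cN^\vee[j]$. By Lemma~\ref{l:strata}(4), $\bigwedge^j\cN^\vee$ is built from pull-backs of weight $j$. So the pieces with $j>0$ do not contribute to $\Hom^*(\Psi G,\Psi G')$. This space is therefore also zero if $a>a'$, and it is $\Hom^*(G,G')$ if $a=a'$.

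Hence $\Psi$ embeds the saturated categories
$$\cP^a(\fA)\otimes\cP^{[w-n-a]}(\fB),\qquad 0\le a\le w-n,$$
as a semiorthogonal sequence. By Lemma~\ref{l:relations} their images lie in $\cP^{[w]}(\fY)$. By (C2) they generate an admissible subcategory $\cR$, so that $\cP^{[w]}(\fY)=\langle\cR,{}^\perp\cR\rangle$. By (C3), $K_0(\cR)$ is spanned by the $R_k(\mu,\nu)$ listed in the statement.

\emph{Step 2: the first factor need not be polynomial.}
Let $F\in{}^\perp\cR\subseteq\cP^{[w]}(\fY)$. We claim that
\begin{equation}\label{eq:claim}
\Hom^*(F,\Psi(A\boxtimes B))=0
\end{equation}
for \emph{every} perfect complex $A$ on $\fA$ of weight $a\in\ZZ$ and every $B\in\cP^{[w-n-a]}(\fB)$.

The objects of $\cP^a(\fA)$ are compact. So there is a triangle $A'\to A\to A''$ of quasi-coherent complexes, with $A'$ in the localizing subcategory generated by $\cP^a(\fA)$ and $A''$ right orthogonal to $\cP^a(\fA)$. The vanishing \eqref{eq:claim} holds for $A'$, because $F\in{}^\perp\cR$ is compact and $\Psi$ commutes with direct sums.

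The complex $A''$ has weight $a$, so it is right orthogonal to the Schur bundles of all degrees. The complex $\iota^*F$ is built from bundles $\Sigma^\mu\cK\otimes\Sigma^\nu\cV$. Formula \eqref{eq:q} remains valid when $G'$ is only quasi-coherent. By this formula, the shape of $C_j$ and the K\"unneth formula, \eqref{eq:claim} for $A''$ follows from
$$\Hom^*(\Sigma^\mu\cK\otimes\Sigma^{\mu'}\cK,A'')=0\quad\text{for all }\mu,\mu'.$$
This holds because a tensor product of Schur bundles is a sum of Schur bundles. The claim is proved.

\emph{Step 3: local cohomology.}
Let $F\in{}^\perp\cR$ and $F'\in\cP^{[w]}(\fY)$. Let $\mathcal I$ be the ideal of $\fZ$. The complex $R\Gamma_\fZ F'$ is the homotopy colimit of the complexes $R\mathcal Hom(\cO/\mathcal I^j,F')$, whose successive cones are
$$\iota_*\big(\iota^*F'\otimes\Sym^j\cN\otimes\det\cN\big)[-n],\qquad j\ge0 .$$
Consider the three factors in turn.
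\begin{itemize}
\item $\iota^*F'$ is built from bundles $\Sigma^\mu\cK\otimes B$ with $B\in\cP^{[w-|\mu|]}(\fB)$.
\item $\Sym^j\cN$ is a summand of $\cN^{\otimes j}$. By Lemma~\ref{l:strata}(4) it is built from products of a bundle of weight $-j$ on $\fA$ with an object of $\cP^{[j]}(\fB)$.
\item $\det\cN=\cL'\otimes\cL$, with $\cL'$ of weight $-n$.
\end{itemize}
So each cone is built from objects $\Psi(A\boxtimes B)$, where $A$ has weight $a=|\mu|-j-n$ and $B\in\cP^{[w-n-a]}(\fB)$. By \eqref{eq:claim} and compactness, $\Hom^*(F,R\Gamma_\fZ F')=0$. That is,
$$\Hom^*_\fY(F,F')=\Hom^*_{\fY\setminus\fZ}(F,F').$$

Thus restriction is fully faithful on ${}^\perp\cR$, and it kills $\cR$. The image of ${}^\perp\cR$ is therefore a thick subcategory containing the generating Schur bundles. This gives an equivalence ${}^\perp\cR\simeq\cP^{[w]}(\fY\setminus\fZ)$, and all the assertions follow.
\end{proof}

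\section{Proof of Theorem~\ref{t:main}: the Chow ring}

Let $J_e\subseteq I_e$ be the sum of the terms with $\theta(k)\le0$. At each step of either stratification we use the exact sequence
$$A_*(\fZ)\to A_*(\fY)\to A_*(\fY\setminus\fZ)\to0 .$$

In case (I), Lemmas~\ref{l:hall}(1) and \ref{l:strata} show that the image of the first map is the image of $\Lambda_k*\Lambda_l$. Remove all strata with $k\neq0$. We find that $\Lambda_e\to A^*(\fS_e)$ is surjective, with kernel contained in $J_e$. Conversely, if $k\ne0$ and $\theta(k)\le0$, then $\fF_{k,l}$ is empty over $\fS_e$. So $J_e$ lies in the kernel. By homotopy invariance,
$$A^*(\fX_e)=A^*(\fS_e)=\Lambda_e/J_e .$$

In case (II), the class of $\fZ$ in $\fF_{k,l}\times_{\fR_e}\fY$ is the top Chern class of $\cH_k$, which is $\pm t_k$. So the image of the first map is the image of $(t_k\Lambda_k)*\Lambda_l$. Hence $\Lambda_e\to A^*(X)$ is surjective, with kernel contained in $I_e$. Conversely, let $\theta(k)>0$. On $\fF_{k,l}\times_{\fR_e}X$ the bundle $\cH_k$ has a section without zeros, so $t_k=0$ there. Thus $I_e$ lies in the kernel. This proves (1). \qed

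\section{Proof of Theorem~\ref{t:main}: the derived category}\label{s:derived}

\begin{prop}\label{p:S}
For all $e$ and $w$, the categories $\cP^w(\fS_e)$ and $\cP^w(\fT_e)$ embed as admissible subcategories of $\cP^w(\fR_e)$. Their Grothendieck groups are spanned by Schur bundles. If $\fS_e\neq\emptyset$, then $K_0(\cP^w(\fS_e))=(\Lambda_e/J_e)_w$.
\end{prop}
\begin{proof}
We use induction on $|e|$. Since $\fR_e$ is irreducible, every stratum of (I) except the last is nowhere dense. So if $\fS_e$ or $\fT_e$ is non-empty, it is the last stratum, and all earlier labels satisfy $0\ne k\ne e$. Start from Lemma~\ref{l:fec} and apply Theorem~\ref{t:reduction} to each earlier label. This gives the first two claims.

By Lemma~\ref{l:relations}(1), it also shows that the kernel of $(\Lambda_e)_w\to K_0(\cP^w(\fS_e))$ lies in $J_e$. The opposite inclusion follows from Lemma~\ref{l:relations}(2).
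\end{proof}

Let $p:\fX_e\to\fS_e$ be the projection. Then $p_*\cO=\bigoplus_j\Sym^j\cH_e^\vee$, and $\Sym^j\cH_e^\vee\in\cP^j(\fS_e)$ by \eqref{eq:H}. Take $F\in\cP^a(\fS_e)$ and $F'\in\cP^b(\fS_e)$. Comparing weights for the scalar automorphisms of $\cU$ gives
$$\Hom^*(p^*F,p^*F')=\Hom^*(F,F'\otimes\Sym^{a-b}\cH_e^\vee).$$
This space is finite-dimensional, and it is zero for $a<b$. Hence there is a semiorthogonal decomposition
\begin{equation}\label{eq:X}
\cP^{\le w}(\fX_e)=\langle\cP^w(\fS_e),\dots,\cP^0(\fS_e)\rangle,
\end{equation}
and this category is saturated by (C1). Its Grothendieck group is $\bigoplus_{j\le w}(\Lambda_e/J_e)_j$.

Now apply Theorem~\ref{t:reduction} to the non-zero labels of (II). Its hypotheses on $\fA$ hold by Proposition~\ref{p:S}. Those on $\fB=\Gr_l(M)$ hold by induction on $|e|$, since $|l|<|e|$. We conclude that $\cP^{\le w}(X)$ is saturated, hence admissible in $D^b(X)$, and that the restriction
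$$\rho:\cP^{\le w}(\fX_e)\to\cP^{\le w}(X)$$
has a fully faithful left adjoint. On $K_0$ the map $\rho$ is surjective. Its kernel is spanned by the $R_k(\mu,\nu)$ of degree at most $w$ with $\theta(k)>0$. Here Lemma~\ref{l:relations}(2) allows us to include the vectors $k$ which are not labels.

\emph{Proof of (3).} The group $K_0(\cA_w)$ is the cokernel of $K_0(\cP^{\le w-1}(X))\to K_0(\cP^{\le w}(X))$. By the above, it is the quotient of $(\Lambda_e/J_e)_w$ by the degree $w$ parts of those classes $[R_k(\mu,\nu)]$. By Lemma~\ref{l:relations}(1) this quotient is $(\Lambda_e/I_e)_w$, which is $A^w(X)$ by (1).

\emph{Proof of (2).} It remains to show that $\cP^{\le N}(X)=D^b(X)$. By \cite[Sec.~4]{CEFR}, the diagonal of $X\times X$ is the zero scheme of a regular section of the rank $N$ bundle $\Hom(p_1^*\cU,p_2^*\cQ)$, where $\cQ=M/\cU$. By \eqref{eq:ringel}, the dual of this bundle is resolved by sums of bundles $\cU_i\boxtimes\cQ_j^\vee$. The Koszul resolution then puts $\cO_\Delta$ in the thick subcategory generated by objects $\Sigma^\lambda\cU\boxtimes G$ with $|\lambda|\le N$. So every object $F=p_{1*}(\cO_\Delta\otimes p_2^*F)$ lies in $\cP^{\le N}(X)$.

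\emph{Proof of (4).} By (C2), $\rho$ has a right adjoint. It is fully faithful because the left adjoint is. It sends $\cA_w$ into the right orthogonal of $\cP^{\le w-1}(\fX_e)$, which is $\cP^w(\fS_e)$ by \eqref{eq:X}. Proposition~\ref{p:S}, Lemma~\ref{l:fec} and (C2) finish the proof. \qed

\section{Proof of Theorem~\ref{t:range}: real and isotropic roots}

Let $\ext(\beta,\gamma)$ be the minimal dimension of $\Ext^1(V,W)$ for $V,W$ of dimension vectors $\beta,\gamma$. Write $\beta\hookrightarrow\gamma$ if the general representation of dimension vector $\gamma$ has a subrepresentation of dimension vector $\beta$. In that case every representation of dimension vector $\gamma$ has one. We use the following results of Kac \cite{Kac} and Schofield \cite{Sch}.
\begin{itemize}
\item[(G1)] $\beta\hookrightarrow\beta+\gamma$ if and only if $\ext(\beta,\gamma)=0$. Moreover $\ext(\beta,\gamma)=\max_{\beta'\hookrightarrow\beta}(-\langle\beta',\gamma\rangle)$.
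\item[(G2)] The general representation of dimension vector $d$ is a direct sum of general representations $M_j$ whose dimension vectors $\alpha_j$ are Schur roots, and $\Ext^1(M_i,M_j)=0$ for $i\ne j$. The decomposition of $nd$ is obtained by replacing $\alpha_j$ with $n$ copies of itself if $\langle\alpha_j,\alpha_j\rangle\ge0$, and with the Schur root $n\alpha_j$ otherwise.
\item[(G3)] If $\alpha$ is a Schur root, then $\langle\beta,\alpha\rangle>\langle\alpha,\beta\rangle$ for all $\beta\hookrightarrow\alpha$ other than $0$ and $\alpha$.
\end{itemize}
Applying (G2) to $d$ and $2d$, we see that $\ext(d,d)=0$ if and only if $\langle\alpha_j,\alpha_j\rangle\ge0$ for all $j$.

Call $\Gr_e(M)$ \emph{transverse} if $\Ext^1(U,M/U)=0$ at all of its points. It is then smooth of pure dimension $\langle e,\dv M-e\rangle$, with tangent bundle $\Hom(\cU,\cQ)$. By generic smoothness of the universal quiver Grassmannian over the representation space, all Grassmannians of a general representation are transverse.

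\begin{prop}\label{p:one}
If $\dim\Ext^1(M,M)=1$, then every transverse $\Gr_e(M)$ has property (S).
\end{prop}
\begin{proof}
Let $X$ be a connected component, of dimension $N$. Call a class on $X\times X$ decomposable if it is a sum of exterior products. Such classes form a subring. By \cite[Th.~2.1]{ES} it suffices to show that the diagonal $[\Delta]$ is decomposable.

On $X\times X$, let $\Phi:E^0\to E^1$ be the map \eqref{eq:ringel} for $p_1^*\cU$ and $p_2^*\cQ$. This complex is a quotient of the constant complex $\Phi_M^M$. Choose $\xi$ in the target of $\Phi_M^M$ spanning its cokernel. Then $(\Phi,\xi):E^0\oplus\cO\to E^1$ is surjective. Its kernel $\mathcal F$ is a bundle of rank $N+1$, and $c(\mathcal F)=c(E^0)c(E^1)^{-1}$ is decomposable.

Let $\mathcal I\subseteq\cO$ be the image of the projection $\mathcal F\to\cO$, and let $Z$ be the subscheme it defines. Then $\operatorname{coker}\Phi=\cO/\mathcal I$, so $Z\cap\Delta=\emptyset$ by transversality.

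We claim that $Z$ is a product. Let $\varphi$ be the functional on the target of $\Phi_M^M$ which kills the image and has $\varphi(\xi)=1$. Then $\mathcal I$ is the image under $\varphi$ of the kernel of the quotient map onto $E^1$. This kernel is
$$\bigoplus_{a:i\to j}\big(p_1^*\cQ_i^\vee\otimes M_j+M_i^\vee\otimes p_2^*\cU_j\big).$$
So $\mathcal I$ is the sum of an ideal from the first factor and an ideal from the second. Thus $Z=Z_1\times Z_2$ as schemes, and the Segre class $s(Z,X\times X)=s(Z_1,X)\times s(Z_2,X)$ is decomposable \cite[Ex.~4.2.5]{Fu}.

As in cosection localization \cite{KL}, let $b$ be the blow-up of $Z$, with exceptional divisor $D$. The kernel $\mathcal F'$ of the surjection $b^*\mathcal F\to\cO(-D)$ is a bundle of rank $N$. The composite $p_1^*\cU\to M\to p_2^*\cQ$ defines a section of $\mathcal F'$ with zero scheme $b^{-1}(\Delta)\cong\Delta$. Therefore
$$[\Delta]=b_*c_N(\mathcal F')=c_N(\mathcal F)+\sum_{j\ge1}c_{N-j}(\mathcal F)\,b_*(D^j).$$
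Up to sign, the classes $b_*(D^j)$ are the components of $s(Z,X\times X)$. So $[\Delta]$ is decomposable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:range}(1)]
By (G2), each summand $M_j$ of the general representation of dimension vector $nd$ satisfies $\dim\Ext^1(M_j,M_j)=1-\langle\alpha_j,\alpha_j\rangle\le1$. So $M_j$ has property (S), by \cite{CEFR} or by Proposition~\ref{p:one}. If $V$ and $W$ have property (S) and $\Ext^1(W,V)=0$, then $V\oplus W$ has property (S) \cite[Secs.~1 and 3]{CEFR}. This gives the result.
\end{proof}

\section{Proof of Theorem~\ref{t:range}: the remaining roots}

For an integral linear form $\sigma$, let $\SI(\gamma)_\sigma$ be the space of sections of $\bigotimes_i(\det\cU_i)^{\sigma(i)}$ on $\fR_\gamma$. A representation $V$ is $\sigma$-semistable if $\sigma(V)=0$ and $\sigma\ge0$ on its subrepresentations. It is $\sigma$-stable if moreover $\sigma>0$ on the non-zero proper ones. We apply the same words to $\gamma$ if they hold for its general representation. We need two more known results.
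\begin{itemize}
\item[(G4)] Let $\gamma$ be $\sigma$-stable. Then $\bigoplus_{m\geq0}\SI(\gamma)_{m\sigma}$ is a finitely generated domain of dimension $2-\langle\gamma,\gamma\rangle$ \cite{Ki}. Moreover $\SI(\gamma)_\sigma\ne0$, by the saturation theorem \cite{DW}.
\item[(G5)] Let $\gamma$ be sincere and $\SI(\gamma)_\sigma\ne0$. Then $\sigma=-\langle\beta,-\rangle$ for a unique dimension vector $\beta$. The functions $c(V,-)=\det\Phi_V^{-}$ with $\dv V=\beta$ span $\SI(\gamma)_\sigma$ \cite{DW}.
\end{itemize}
Note that $c(V,W)\ne0$ if and only if $\Ext^1(V,W)=0$. Note also that $c\in\SI(\beta)_{\langle-,\gamma\rangle}\otimes\SI(\gamma)_{\sigma}$.

\begin{lem}\label{l:wild}
Let $\alpha$ be a sincere Schur root with $\langle\alpha,\alpha\rangle<0$, and put $\theta=\langle-,\alpha\rangle$. Then there is a $\theta$-stable dimension vector $e$ with $\langle e,e\rangle<0$.
\end{lem}
\begin{proof}
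Put $\sigma=\langle-,\alpha\rangle-\langle\alpha,-\rangle$. By (G2) and (G3), every $n\alpha$ is $\sigma$-stable. So the ring $B_n=\bigoplus_m\SI(n\alpha)_{m\sigma}$ has dimension $2-n^2\langle\alpha,\alpha\rangle$.

By (G4) and (G5), $\sigma=-\langle\beta,-\rangle$ with $\ext(\beta,\alpha)=0=\theta(\beta)$. Hence $\beta$ is $\theta$-semistable. If it is not stable, then $\beta=\beta'+\beta''$ with $\beta'\hookrightarrow\beta$ and both summands non-zero and semistable. By (G1), $m\beta'\hookrightarrow m\beta$ for all $m$. Iterating, we find $\theta$-stable vectors $\beta_1,\dots,\beta_s$ with the following property: for all $m$, every representation of dimension vector $m\beta$ has a filtration with factors of dimension vectors $m\beta_j$.

Suppose that $\langle\beta_j,\beta_j\rangle\ge0$ for all $j$. Stable vectors are Schur roots, so $\ext(\beta_j,\beta_j)=0$. By (G1), the filtration can be refined to one whose factors have dimension vectors among the $\beta_j$. Up to a scalar, $c(V,-)$ is the product of the functions attached to these factors. So $B_n$ lies in the subalgebra of $\CC[R_{n\alpha}]$ generated by the $c(V,-)$ with $\dv V\in\{\beta_1,\dots,\beta_s\}$.

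These functions span a space of dimension at most $\sum_j\dim\SI(\beta_j)_{n\theta}$. This sum is $O(n)$ by (G4), since $2-\langle\beta_j,\beta_j\rangle\le2$. So $B_n$ has transcendence degree $O(n)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:range}(2)]
The decomposition (G2) of $d$ contains a Schur root $\alpha$ with $\langle\alpha,\alpha\rangle<0$. We first work on the support of $\alpha$. Take $\theta$ and $e$ as in Lemma~\ref{l:wild}, and put $N=-\langle e,e\rangle>0$. Let $V$ be general of dimension vector $n\alpha$, and put $X=\Gr_e(V)$.

For $k\hookrightarrow e$ we have $\langle k,n\alpha-e\rangle=n\theta(k)-\langle k,e\rangle$. This equals $N$ for $k=e$. For $0\neq k\ne e$ it is positive once $n$ is large. So by (G1), $X$ is non-empty for large $n$. It is smooth of dimension $N$.

By \eqref{eq:ringel} and $\det\cQ_i\cong(\det\cU_i)^{-1}$, the canonical bundle of $X$ is
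$$\omega_X\cong\bigotimes_i(\det\cU_i)^{\kappa(i)},\qquad \kappa=n\theta+\langle e,-\rangle-\langle-,e\rangle .$$
We have $\kappa(e)=0$, and $e$ is $\kappa$-stable for large $n$. By (G4) there is a non-zero $f\in\SI(e)_\kappa$. The universal quiver Grassmannian is irreducible and surjects onto $\fR_e$. So $f$ does not vanish identically on its general fibre $X$ over $R_{n\alpha}$. Thus $h^{N,0}(X)\ne0$.

By (G2), the general representation of dimension vector $nd$ has the form $M=V\oplus V'$. Scaling $V'$ gives a $\CC^*$-action on the smooth projective scheme $\Gr_e(M)$, and $X$ is a union of components of the fixed locus. By \cite{BB}, the Hodge polynomial of $\Gr_e(M)$ is the sum of those of the fixed components, each multiplied by a power of $uv$. Hence $h^{N+j,j}(\Gr_e(M))\ne0$ for some $j$. Property (S) would force all cohomology classes to be of type $(p,p)$, so it fails.
\end{proof}

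\end{document}
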